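\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
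\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The classification of relative $2$-Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over every $2$-Segal space there is a universal relative $2$-Segal space, from which all others are obtained, uniquely, as left fibrations. Over the Waldhausen construction of a stable $\infty$-category the universal example is filtered by Goodwillie degree, and we identify its degree two part with an $\cR_\bullet$-construction. In this setting we extend Young's theorem on the $\cR_\bullet$-construction from dualities to exactly those notions of form which admit isotropic reduction, and we prove its converse. Every higher degree contains further relative $2$-Segal spaces, and hence further categorical representations of the Hall algebra.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

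The $2$-Segal spaces of Dyckerhoff and Kapranov \cite{DK} and G\'alvez-Carrillo, Kock and Tonks \cite{GKT1} are the simplicial spaces which underlie Hall algebras, the basic example being the Waldhausen construction $\cS_\bullet(\C)$. The corresponding notion for representations was found by Young \cite{Y} and Walde \cite{W}. A relative $2$-Segal space over $X_\bullet$ is a morphism $Y_\bullet\to X_\bullet$ for which $Y_\bullet$ is $1$-Segal and the maps
\begin{equation}\label{eq:culf}
Y_n\rightarrow X_n\times_{X_{\{0,n\}}}Y_{\{0,n\}}
\end{equation}
are equivalences. Such a morphism makes $Y_0$ a module over the Hall algebra of $X_\bullet$ \cite[Theorem 4.2]{Y}.

Over $\cS_\bullet(\C)$ two families of examples stand out. In the first, a vertex is an object $N$, possibly with a framing, and an edge passes to a quotient $N/U$. In the second, $\C$ has a duality, a vertex is a nondegenerate symmetric form $N$, and an edge passes to an isotropic reduction $U^\perp/U$. This is the $\cR_\bullet$-construction. Young proved that it is relative $2$-Segal for proto-exact categories with duality which satisfy a Reduction Assumption \cite[Theorem 3.6]{Y}. The strongest version known to us is due to G\"odicke \cite{G}. It applies to all $2$-Segal spaces with duality, and so to exact $\infty$-categories with duality. G\"odicke also proved that every module over the Hall algebra in spans comes from a relative $2$-Segal space. In this paper we ask whether the duality is needed, and which other relative $2$-Segal spaces exist.

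We begin with a classification which is valid over any base. For $X_\bullet=\cS_\bullet(\C)$ it reads as follows. The edges which issue from a vertex $y\in Y_0$ form a presheaf $F_y$ on the category of inflations of $\C$, with $F_y(0)\simeq\pt$. In the two families above this is the presheaf of subobjects and of isotropic subobjects, respectively. Theorem \ref{thm:universal} states that all presheaves $F$ with $F(0)\simeq \pt$ are the vertices of one relative $2$-Segal space $\cU_\bullet$, and that every relative $2$-Segal space is a left fibration over $\cU_\bullet$ in a unique way. We call left fibrations framings.

When $\C$ is a stable $\infty$-category, presheaves on $\C$ have a degree in the sense of Goodwillie \cite{Goo}, and therefore so do relative $2$-Segal spaces. The degree two condition is a homotopical form of the fact that three pairwise orthogonal isotropic subspaces span an isotropic subspace. Our main results say that the $\cR_\bullet$-construction is precisely the degree two part of the classification.
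\begin{enumerate}[label=(\roman*)]
\item Any presheaf of spaces $Q$ with $Q(0)\simeq\pt$ defines notions of form, isotropic map and isotropic reduction. All reductions exist if and only if $Q$ has degree at most two (Theorem \ref{thm:reduction}). They then form a relative $2$-Segal space $\cR_\bullet(\C,Q)\to\cS_\bullet(\C)$ (Theorem \ref{thm:R}). This requires no duality, no nondegeneracy and no addition of forms. For exact categories, Young's theorem is a consequence (Corollary \ref{cor:exact}).
\item Conversely, every relative $2$-Segal space of degree at most two is, in a unique way, a framing of the $\cR_\bullet$-construction of quadratic forms (Theorem \ref{thm:converse}). Those of degree one are the framed $\cS_\bullet$-constructions.
\item The bound two is sharp: for $\C\neq0$ and each $n\geq3$ there are relative $2$-Segal spaces all of whose vertices have degree exactly $n$ (Theorem \ref{thm:higher}).
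\end{enumerate}

We build on several earlier ideas. The space $\cU_\bullet$ is a one-sided analogue of the decomposition space of intervals of \cite{GKT3}. Hackney and Kock \cite{HK} classified the morphisms which satisfy \eqref{eq:culf}, without the $1$-Segal condition, as presheaves on the edgewise subdivision of $X_\bullet$. For nondegenerate forms in a Poincar\'e $\infty$-category, reduction is Ranicki's algebraic surgery \cite{R}. The $1$-Segal property and the description of edges in that case are due to Calm\`es et al.\ \cite{C2}. The converse in (ii) combines our classification with Goodwillie's delooping theorem.

\begin{Rem}
Theorem \ref{thm:universal} covers all proto-exact categories. Statements (i)--(iii) concern stable $\infty$-categories, apart from Corollary \ref{cor:exact}. We do not prove an analogue of (ii) over abelian categories. For vector spaces that question is related to the classification of polar spaces \cite{BS}, \cite{T}, which has exceptions in small rank.
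\end{Rem}

\section{Background}

In this section we fix our conventions and collect the facts about Segal spaces and Goodwillie calculus which are used later.

\subsection{Simplicial spaces}

We use the language of $\infty$-categories \cite{HTT}, \cite{HA}, and identify an $\infty$-category with its complete $1$-Segal space. Fix three universes, called small, large and very large. Simplicial spaces may be large, while presheaves take values in small spaces. We often write $Y$ for $Y_\bullet$.

A morphism $Y\to X$ is a \emph{left fibration} if $Y_n\to X_n\times_{X_{\{0\}}}Y_{\{0\}}$ is an equivalence for all $n$. \emph{Right fibrations} are defined using the vertex $n$. The morphism is \emph{CULF} if \eqref{eq:culf} is an equivalence for all $n\geq0$, where for $n=0$ we use the degeneracy $[1]\to[0]$. The pasting law for Cartesian squares gives the following.
\begin{enumerate}[label=(F\arabic*)]
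\item\label{F1} The three classes are closed under composition. Left and right fibrations are CULF.
\item\label{F2} A morphism between left (resp.\ right) fibrations over the same base is a left (resp.\ right) fibration. It is an equivalence if it is so on vertices.
\item\label{F3} The source of a left or right fibration with $1$-Segal target is $1$-Segal.
\end{enumerate}
Left and right fibrations over a $1$-Segal space are equivalent to covariant and contravariant functors from the associated $\infty$-category to spaces \cite{dB}.

\subsection{Relative \texorpdfstring{$2$}{2}-Segal spaces}

Let $X$ be a small $2$-Segal space. It is automatically unital \cite{FGKPW}.

\begin{Def}
A relative $2$-Segal space over $X$ is a CULF morphism $\pi:Y\to X$ such that $Y$ is $1$-Segal and the source map $\partial_1:Y_1\to Y_0$ has small fibres. A framing of $Y$ is a left fibration $Y'\to Y$. Write $\Rel(X)$ for the $\infty$-category of relative $2$-Segal spaces over $X$ and left fibrations over $X$.
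\end{Def}

Up to the size convention, this is the unital notion of \cite{Y}; see \cite[Proposition 2.3]{Y}. By \ref{F1} and \ref{F3}, a framing of a relative $2$-Segal space is relative $2$-Segal. It equips each vertex with an additional datum which is transported along edges. The model is the stable framed $\cS_\bullet$-construction of \cite[\S 2.4]{Y}, where the datum is a section and is pushed to quotients; compare \cite[\S 5.5]{W}.

\begin{Lem}\label{lem:low}
Let $Y$ be $1$-Segal. A morphism $Y\to X$ is CULF if \eqref{eq:culf} is an equivalence for $n=0$ and $n=2$.
\end{Lem}

\begin{proof}
The case $n=1$ is trivial. For $n\geq3$, induction and the $1$-Segal conditions give
\begin{align*}
Y_n&\simeq X_{\{0,\dots,n-1\}}\times_{X_{\{0,n-1\}}}Y_{\{0,n-1,n\}}\\
&\simeq X_{\{0,\dots,n-1\}}\times_{X_{\{0,n-1\}}}X_{\{0,n-1,n\}}\times_{X_{\{0,n\}}}Y_{\{0,n\}}.
\end{align*}
Now apply the $2$-Segal condition on $X$.
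\end{proof}

For a vertex $y$ of a simplicial space $Y$, the \emph{coslice} $Y_{y/}$ is the fibre over $y$ of the left path space, so that
\[
(Y_{y/})_n=\{y\}\times_{Y_{\{0\}}}Y_{n+1}.
\]
Deleting the vertex $0$ defines a natural morphism $\epsilon:Y_{y/}\to Y$, which sends the vertex $s_0y$ to $y$.

\begin{Lem}\label{lem:coslice}
Let $x\in X_0$ and put $o=s_0x$.
\begin{enumerate}
\item If $Y$ is $1$-Segal, then $\epsilon:Y_{y/}\to Y$ is a left fibration.
\item The coslice $X_{x/}$ is $1$-Segal and $\epsilon:X_{x/}\to X$ is CULF. The two morphisms
\[
\epsilon,\ \epsilon_{o/}:(X_{x/})_{o/}\rightarrow X_{x/}
\]
are equivalences, and are homotopic naturally in $x$.
\item A left fibration induces equivalences on coslices.
\item If $\pi:Y\to X$ is CULF and $\pi(y)=x$, then $Y_{y/}\to X_{x/}$ is a right fibration whose fibre over $o$ is contractible.
\end{enumerate}
\end{Lem}

\begin{proof}
Statements (1) and (3) follow from the definitions. The first sentence of (2) is obtained from \cite[Proposition 2.5]{Y} by taking the fibre over $x$. The two displayed morphisms are induced by $\partial_1,\partial_0:X_{n+2}\to X_{n+1}$. They have a common section induced by $s_0$, and this section is an equivalence by unitality.

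For (4), note that the Cartesian squares \eqref{eq:culf} lie over $Y_{\{0\}}\to X_{\{0\}}$, and take fibres over $y$ and $x$. The squares with $n\geq1$ give the right fibration. The square with $n=0$ identifies its fibre over $o$ with $\{s_0y\}$.
\end{proof}

\subsection{Polynomial presheaves}

Let $\C$ be a small stable $\infty$-category. A presheaf $F$ on $\C$ is \emph{reduced} if $F(0)\simeq\pt$. Each $F(U)$ then has a base point. We say that $F$ has \emph{degree at most $n$} if it is $n$-excisive, that is, if it sends strongly coCartesian $(n+1)$-cubes to Cartesian cubes. This property is closed under limits.

Write $P_nF$ for the Taylor approximations of a reduced presheaf and $D_nF$ for the fibre of $P_nF\to P_{n-1}F$. The functor $D_n$ preserves finite limits and is trivial on presheaves of degree less than $n$. A functor $L:(\C^\op)^n\to\mathsf{Sp}$ is \emph{symmetric $n$-linear} if it is exact in each variable and is equipped with a $\Sigma_n$-homotopy fixed point structure. Put
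\[
Q_L(U)=\Omega^\infty\bigl(L(U,\dots,U)_{h\Sigma_n}\bigr).
\]
Reduced presheaves of degree at most one are the left exact ones, so they form the ind-completion $\hC$ of $\C$.

\begin{Thm}[{\cite{Goo}, \cite[\S\S 6.1.2, 6.1.4]{HA}}]\label{thm:goodwillie}
Let $n\geq2$.
\begin{enumerate}
\item The assignment $L\mapsto Q_L$ is an equivalence from symmetric $n$-linear functors to $n$-homogeneous presheaves.
\item Consider the $\infty$-category of morphisms $F'\to R$, where $F'$ is reduced of degree at most $n-1$ and $R$ is $n$-homogeneous. Taking fibres is an equivalence from this $\infty$-category to that of reduced presheaves of degree at most $n$.
\end{enumerate}
\end{Thm}

The second statement is \cite[Theorem 6.1.2.5]{HA}.

\section{The universal relative \texorpdfstring{$2$}{2}-Segal space}

\subsection{Local models}

Fix a small $2$-Segal space $X$.

\begin{Def}
A local model over $X$ is a pair $(x,F)$, where $x\in X_0$ and $F$ is a presheaf on $X_{x/}$ with $F(s_0x)\simeq\pt$. Write $\Loc(X)$ for the space of local models.
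\end{Def}

By Lemma \ref{lem:coslice}(4), a vertex $y$ of a relative $2$-Segal space $Y$ has a local model $F_y$, classified by $Y_{y/}\to X_{\pi(y)/}$. Let $\Rel_*(X)$ be the $\infty$-category of pairs $(Y,y)$ with $Y\in\Rel(X)$ and $y\in Y_0$. By Lemma \ref{lem:coslice}(3), we obtain a functor $\Phi:\Rel_*(X)\to\Loc(X)$.

\begin{Lem}\label{lem:local}
The functor $\Phi$ identifies $\Loc(X)$ with the classifying space of $\Rel_*(X)$.
\end{Lem}

\begin{proof}
Let $(x,F)$ be a local model, let $p:G\to X_{x/}$ be the corresponding right fibration and let $g$ be the vertex over $o=s_0x$. By \ref{F1}, \ref{F3} and Lemma \ref{lem:coslice}(2), the morphism $\epsilon p:G\to X$ is relative $2$-Segal. Define $\Psi:\Loc(X)\to\Rel_*(X)$ by $\Psi(x,F)=(G,g)$.

We have $\Psi\Phi(Y,y)=(Y_{y/},s_0y)$. By Lemma \ref{lem:coslice}(1), $\epsilon$ is a natural transformation from $\Psi\Phi$ to the identity. To compute $\Phi\Psi$, consider the square
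\[
\begin{tikzcd}
G_{g/}\arrow{r}{\epsilon}\arrow{d}[swap]{p_{g/}}&G\arrow{d}{p}\\
(X_{x/})_{o/}\arrow{r}[swap]{\epsilon}&X_{x/}.
\end{tikzcd}
\]
It is Cartesian, because $p$ is a right fibration and $\{g\}$ is the whole fibre over $o$. By Lemma \ref{lem:coslice}(2), both horizontal arrows are equivalences and the lower one is homotopic to $\epsilon_{o/}$. Since $\Phi\Psi(x,F)$ is classified by $\epsilon_{o/}\circ p_{g/}$, the upper arrow gives a natural equivalence $\Phi\Psi(x,F)\simeq(x,F)$. Hence $\Phi$ and $\Psi$ are inverse on classifying spaces.
\end{proof}

\subsection{The classification}

\begin{Thm}\label{thm:universal}
For any small $2$-Segal space $X$, the $\infty$-category $\Rel(X)$ has a final object $\cU_\bullet$, and taking local models is an equivalence $\cU_0\simeq\Loc(X)$. In particular, $\Rel(X)$ is equivalent to the $\infty$-category of left fibrations over $\cU_\bullet$.
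\end{Thm}

\begin{proof}
Define
\[
\cU=\colim_{Y\in\Rel(X)}Y,
\]
the colimit being taken in very large simplicial spaces over $X$, and write $\iota_Y:Y\to\cU$ for the cocone. The colimit of a functor to spaces is the classifying space of its category of elements. Lemma \ref{lem:local} therefore gives $\cU_0\simeq\Loc(X)$, with $\iota_Y(y)=F_y$.

The maps $Y_n\to Y_{\{0\}}$ form a Cartesian natural transformation of functors on $\Rel(X)$. By descent in spaces \cite[Theorem 6.1.3.9]{HTT}, each $\iota_Y$ is a left fibration. Colimits of spaces are stable under base change, so
\[
X_n\times_{X_{\{0,n\}}}\cU_{\{0,n\}}\simeq\colim_Y\bigl(X_n\times_{X_{\{0,n\}}}Y_{\{0,n\}}\bigr)\simeq\cU_n
\]
and $\cU\to X$ is CULF. Next, regard
\[
\cU_n\rightarrow\cU_{\{0,1\}}\times_{\cU_{\{1\}}}\cU_{\{1,\dots,n\}}
\]
as a map over $\cU_{\{0\}}$. As $\iota_Y$ is a left fibration, the base change of this map along $Y_{\{0\}}\to\cU_{\{0\}}$ is the corresponding map for $Y$, which is an equivalence. The maps $Y_0\to\cU_0$ are jointly surjective on components, so $\cU$ is $1$-Segal. For the same reason the maps $\cU_n\to\cU_{\{0\}}$ have small fibres. Since $\Loc(X)$ is only large, $\cU$ is an object of $\Rel(X)$ and $\iota$ is a cocone in $\Rel(X)$.

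Naturality of $\iota$ gives an equivalence of cocones $\iota_\cU\circ\iota\simeq\iota$. Thus $\iota_\cU$ is homotopic to the identity, by the universal property of the colimit. Naturality also shows that the self-map $f\mapsto\iota_\cU\circ f$ of $\Map_{\Rel(X)}(Y,\cU)$ is homotopic to the constant map with value $\iota_Y$. This mapping space is therefore contractible, and $\cU$ is final. The last statement follows from \ref{F1}--\ref{F3}.
\end{proof}

\begin{Rem}
By \cite{G}, the theorem also classifies the modules over the Hall algebra of $X$ in spans of spaces. The left fibration condition $Y_1\simeq Y_0\times_{\cU_0}\cU_1$ says that $Y_0\to\cU_0$ intertwines the right action spans of \cite[Theorem 4.2]{Y}.
\end{Rem}

We now describe the edges of $\cU$. Let $F$ be a local model, let $G\to X$ be as in the proof of Lemma \ref{lem:local} and let $\xi$ be a vertex of $G$, that is, an element of $F$. The \emph{reduction} $F\git\xi$ is the local model of $G$ at $\xi$. If $Y$ is relative $2$-Segal, then an edge $\xi:y\to y'$ is an element of $F_y$. Since $Y_{y/}\to Y$ is a left fibration, we have
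\[
F_{y'}\simeq F_y\git\xi.
\]
In particular, an edge of $\cU$ is a pair $(F,\xi)$, with source $F$ and target $F\git\xi$.

\begin{Cor}\label{cor:closed}
Let $\mathcal{L}\subset\Loc(X)$ be a union of components which is closed under reduction. The simplices of $\cU$ whose vertices lie in $\mathcal L$ form a relative $2$-Segal space. It is final among the objects of $\Rel(X)$ whose local models lie in $\mathcal L$.
\end{Cor}

\begin{proof}
A simplex has all its vertices in $\mathcal L$ as soon as its first vertex lies there. The inclusion into $\cU$ is thus a left fibration and a monomorphism. The morphism $\iota_Y$ factors through it exactly when the local models of $Y$ lie in $\mathcal L$.
\end{proof}

\subsection{Waldhausen constructions}

Let $X=\cS_\bullet(\C)$, where $\C$ is a small proto-exact category or stable $\infty$-category. Then $X_0\simeq\pt$, and the top row of a diagram identifies the coslice of $X$ with the category of inflations of $\C$. A local model is a reduced presheaf $F$ on this category. For $\xi\in F(U)$ and an inflation $U\to E$, let $F^\xi(E)$ be the fibre of $F(E)\to F(U)$ over $\xi$. The definition of reduction becomes
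\begin{equation}\label{eq:red}
(F\git\xi)(V)\simeq\{\text{conflations }U\to E\to V\text{ together with a point of }F^\xi(E)\}.
\end{equation}

\begin{Ex}
Let $f$ be a homogeneous polynomial on a finite dimensional vector space $N$. Let $F(U)$ be the set of linear injections $U\to N$ along which $f$ restricts to the zero polynomial. Then $(F\git\xi)(V)$ consists of the injections $V\to N/U$ on whose preimage $f$ vanishes. For a nondegenerate quadratic form these are the isotropic injections into $U^\perp/U$. For a cubic form and a line $U$ they are cut out by three equations, of degrees one, two and three.
\end{Ex}

From now on $\C$ is a small stable $\infty$-category, so that every morphism is an inflation. We say that a relative $2$-Segal space over $\cS_\bullet(\C)$ has \emph{degree at most $n$} if all its local models do.

\begin{Prop}\label{prop:degree}
Let $F$ be reduced of degree at most $n$, where $n\geq1$, and let $\xi\in F(U)$. Then $F\git\xi$ has degree at most $n$. If $n\geq2$, then $D_n(F\git\xi)\simeq D_nF$.
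\end{Prop}

\begin{proof}
By \eqref{eq:red}, there is a morphism $F\git\xi\to\Map(-,\Sigma U)$ whose fibre over $e:V\to\Sigma U$ is $F^\xi(\fib e)$. Let $\{V_S\}_{S\subset I}$ be a strongly coCartesian $(n+1)$-cube. The map
\[
(F\git\xi)(V_I)\rightarrow\lim_{S\neq I}(F\git\xi)(V_S)
\]
lies over the equivalence $\Map(V_I,\Sigma U)\simeq\lim_{S\neq I}\Map(V_S,\Sigma U)$. Its fibre over $e$ is $F^\xi(E_I)\to\lim_{S\neq I}F^\xi(E_S)$, where $E_S=\fib(V_S\to\Sigma U)$. The $E_S$ form a strongly coCartesian cube under $U$. Hence $F$ sends it to a Cartesian cube, and so does $F^\xi$. This proves the first statement.

Let $n\geq2$. The fibre of $F\git\xi\to\Map(-,\Sigma U)$ over the base point is $F^\xi(U\oplus-)$, so this presheaf has the same $n$th layer as $F\git\xi$. By Theorem \ref{thm:goodwillie}, write $F=\fib(F'\to Q_L)$, so that $D_nF\simeq\Omega Q_L$. Let $\xi'$ be the image of $\xi$ in $F'(U)$. Then $F^\xi(U\oplus-)$ is the fibre of a morphism from $(F')^{\xi'}(U\oplus-)$, which has degree at most $n-1$, to the presheaf
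\[
V\mapsto\fib\bigl(Q_L(U\oplus V)\to Q_L(U)\bigr)\simeq\prod_{k=1}^n\Omega^\infty\bigl(L(U^{n-k},V^k)_{h(\Sigma_{n-k}\times\Sigma_k)}\bigr).
\]
Here exponents denote repeated arguments. The $k$th factor has degree at most $k$ and the last factor is $Q_L$. Applying $D_n$ gives $D_n(F^\xi(U\oplus-))\simeq\Omega Q_L$.
\end{proof}

By Corollary \ref{cor:closed}, for each $n\geq1$ the reduced presheaves of degree at most $n$ are the vertices of a relative $2$-Segal space $\cU^{\leq n}_\bullet\to\cS_\bullet(\C)$.

\section{The \texorpdfstring{$\cR_\bullet$}{R}-construction of a presheaf}

In this section we construct $\cR_\bullet$ without using a duality. Fix a reduced presheaf $Q$ on $\C$.

\subsection{Forms and isotropic reduction}

Extend $Q$ to $\hC$ by letting $Q(N)$ be the space of morphisms of presheaves $N\to Q$. The extension sends filtered colimits to limits. A strongly coCartesian cube in $\hC$ is determined by the arrows out of its first vertex, so it is a filtered colimit of such cubes in $\C$ \cite[Proposition 5.3.5.15]{HTT}. Hence the extension has degree at most two if $Q$ does.

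A \emph{$Q$-form} is a pair $(N,q)$ with $N\in\hC$ and $q\in Q(N)$. We usually denote it by $N$. The $Q$-forms make up the source of a right fibration $\cH\to\hC$. In particular $\cH_{/M}\simeq\hC_{/M}$, and pullbacks in $\cH$ are computed in $\hC$. The form $0$ is initial. A form with a morphism to $0$ is the same as an object $U\in\hC$ with its zero form, which we denote by $zU$.

An \emph{isotropic map} into $N$ is a morphism $\xi:zU\to N$ with $U\in\C$. Isotropic maps form a right fibration $\cI(N)\to\C$, classified by the reduced presheaf
\begin{equation}\label{eq:FN}
F_N=\fib(q:N\to Q).
\end{equation}

A \emph{span} $\sigma:N\dashrightarrow M$ is a diagram $N\leftarrow E\to M$ in $\cH$ such that the fibre $U$ of $E\to M$ lies in $\C$. Spans compose by pullback. The \emph{kernel} $\kappa(\sigma)$ is the isotropic map $zU=E\times_M0\to N$.

Given $\xi\in F_N(U)$, let $\cT_\xi$ be the $\infty$-category of spans out of $N$ with an identification of the kernel with $\xi$. Its morphisms are the maps of diagrams which fix $N$ and $\xi$. Such a map induces an equivalence on the fibres of the right legs, so it exhibits $E'$ as the pullback $E\times_MM'$. It follows that the target functor $\cT_\xi\to\cH$ is a right fibration. Write $\cT_\xi(M)$ for its fibre over $M$.

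\begin{Def}
A reduction of $N$ by $\xi$ is a final object $N\leftarrow W\to N'$ of $\cT_\xi$. Equivalently, for each $M\in\cH$, pullback of $W$ defines an equivalence
\begin{equation}\label{eq:univ}
\Map_\cH(M,N')\xrightarrow{\ \sim\ }\cT_\xi(M).
\end{equation}
We say that $Q$ satisfies the Reduction Assumption if every isotropic map has a reduction.
\end{Def}

Informally, $W$ is universal among the objects between $U$ and $N$ whose form descends modulo $U$.

\begin{Thm}\label{thm:reduction}
A reduced presheaf $Q$ satisfies the Reduction Assumption if and only if it has degree at most two.
\end{Thm}

\begin{proof}
Fix $\xi\in F_N(U)$. The functor $\hC_{U/}\to\hC$, $E\mapsto E/U$, is a right fibration, since $\hC_{U/}\simeq\hC_{/\Sigma U}$. By \ref{F2}, so is the functor $\cT_\xi\to\hC_{U/}$ which takes the apex of a span. To describe its fibres, let $Q^0(E)$ be the fibre of $Q(E)\to Q(U)$ over the base point. An object of $\cT_\xi$ over $E$ consists of a map $E\to N$ under $U$, a form on $E/U$, and an identification in $Q^0(E)$ of the two resulting forms on $E$. Thus $\cT_\xi$ is classified by
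\begin{equation}\label{eq:t}
t_\xi(E)=\Map_{U/}(E,N)\times_{Q^0(E)}Q(E/U),
\end{equation}
and a reduction exists if and only if $t_\xi$ is representable. Since $\hC_{U/}$ is presentable, this holds if and only if $t_\xi$ sends colimits to limits \cite[Proposition 5.5.2.2]{HTT}. Each term of \eqref{eq:t} does so for the initial object and for filtered colimits. It remains to consider pushouts.

Let $\{E_S\}_{S\subset I}$, with $|I|=2$, be a pushout square in $\hC_{U/}$. Consider the map
\[
\gamma:Q(E_I/U)\rightarrow Q^0(E_I)\times_{\lim Q^0(E_S)}\lim Q(E_S/U)
\]
of spaces over $Q^0(E_I)$, where the limits are over $S\neq I$. As $\Map_{U/}(-,N)$ sends pushouts to pullbacks, the map $t_\xi(E_I)\to\lim t_\xi(E_S)$ is the base change of $\gamma$ along $\Map_{U/}(E_I,N)\to Q^0(E_I)$.

The map $Q^0(E_I)\to\lim Q^0(E_S)$ is a base change of $Q(E_I)\to\lim Q(E_S)$. The target of $\gamma$ is therefore unchanged when $Q^0$ is replaced by $Q$. Hence $\gamma$ is an equivalence if and only if $Q$ sends the strongly coCartesian $3$-cube
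\begin{equation}\label{eq:cube}
\{E_S\rightarrow E_S/U\}_{S\subset I}
\end{equation}
to a Cartesian cube. If $Q$ has degree at most two, it follows that every $t_\xi$ is representable.

Conversely, suppose that all reductions exist. Every strongly coCartesian $3$-cube in $\C$ has the form \eqref{eq:cube}, with $U$ the fibre of one of the arrows out of its first vertex. A point of $Q^0(E_I)$ makes $N=E_I$ a form and $U\to E_I$ an isotropic map $\xi$. This point is then the image of the identity in $\Map_{U/}(E_I,N)$. Since $t_\xi$ is representable, $\gamma$ is an equivalence over this point. The point was arbitrary, so $\gamma$ is an equivalence and $Q$ has degree at most two.
\end{proof}

The next two lemmas take the place of the hermitian isomorphism theorem used in \cite{Y}.

\begin{Lem}\label{lem:factor}
Let $\sigma:N_0\dashrightarrow N_1$ be a reduction with kernel $\xi\in F_{N_0}(U)$. For each $M\in\cH$, composition with $\sigma$ is an equivalence from the space of spans $N_1\dashrightarrow M$ to the space of pairs consisting of a span $\tau:N_0\dashrightarrow M$ and a morphism $\xi\to\kappa(\tau)$ in $\cI(N_0)$.
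\end{Lem}

\begin{proof}
Let $\tau=(N_0\leftarrow E'\to M)$. A map $U\to\fib(E'\to M)$ is the same as a factorization $E'\to E\to M$ in $\hC$ with an identification of $\fib(E'\to E)$ with $U$. This factorization lifts uniquely to $\cH$. The kernel of $N_0\leftarrow E'\to E$ is then the restriction of $\kappa(\tau)$ to $U$.

Both spaces in the statement therefore lie over the space of morphisms $E\to M$ in $\cH$ with fibre in $\C$, the first by way of the right leg. Their fibres over $E\to M$ are $\Map_\cH(E,N_1)$ and $\cT_\xi(E)$. Composition with $\sigma$ induces on these fibres the equivalence \eqref{eq:univ}.
\end{proof}

\begin{Lem}\label{lem:compose}
Let $\sigma:N_0\dashrightarrow N_1$ be a reduction. A span $\rho:N_1\dashrightarrow N_2$ is a reduction if and only if $\rho\sigma$ is.
\end{Lem}

\begin{proof}
Put $\xi=\kappa(\sigma)$, $\zeta=\kappa(\rho)$ and $\xi'=\kappa(\rho\sigma)$. A span $N\dashrightarrow0$ is an object of $\cI(N)$, and taking the kernel of a span with target $M$ is composition with $M\leftarrow0\to0$. Associativity of pullbacks gives a commutative square of spaces
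\[
\begin{tikzcd}
\{N_1\dashrightarrow M\}\arrow{r}\arrow{d}[swap]{\kappa}&\{\tau:N_0\dashrightarrow M,\ \xi\to\kappa(\tau)\}\arrow{d}\\
\cI(N_1)^\simeq\arrow{r}&(\cI(N_0)_{\xi/})^\simeq.
\end{tikzcd}
\]
The horizontal maps are the equivalences of Lemma \ref{lem:factor} for $M$ and for $0$. The lower one sends $\zeta$ to $\xi\to\xi'$. On vertical fibres we obtain $\cT_\zeta(M)\simeq\cT_{\xi'}(M)$. Composition with $\sigma$ is thus an equivalence $\cT_\zeta\to\cT_{\xi'}$ of right fibrations over $\cH$. It sends $\rho$ to $\rho\sigma$, so one is final if and only if the other is.
\end{proof}

\subsection{The relative \texorpdfstring{$2$}{2}-Segal property}

As in \cite{Y}, put $\mathbf n=\{0<\dots<n<n'<\dots<0'\}$. Consider the subposets
\[
K_n=\{(i,b)\mid 0\leq i\leq n,\ i\leq b\leq i'\}\ \supset\ \mathsf{Tw}_n=\{(i,j')\mid0\leq i\leq j\leq n\}
\]
of the arrow category of $\mathbf n$. Let $\widetilde\cR_n$ be the space of diagrams $A\in\cS_{\mathbf n}(\hC)$ with $A_{\{i,j\}}\in\C$ for $0\leq i\leq j\leq n$, together with a lift of $A|_{K_n}$ to $\cH$. These form a simplicial space, and restriction to $[n]\subset\mathbf n$ defines a morphism $\widetilde\cR_\bullet\to\cS_\bullet(\C)$.

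Restriction to $\mathsf{Tw}_n$ identifies $\cS_{\mathbf n}(\hC)$ with the space of chains of $n$ composable spans in $\hC$, the other entries being recovered as fibres and cofibres \cite{BR}. The inclusion $\mathsf{Tw}_n\subset K_n$ is cofinal, since for $j\leq n$ the least element of $\mathsf{Tw}_n$ above $(i,j)$ is $(i,n')$. A lift to $\cH$ therefore extends uniquely from $\mathsf{Tw}_n$ to $K_n$. Hence $\widetilde\cR_\bullet$ is the $1$-Segal space of $Q$-forms and spans. The $(i,j)$ edge of a simplex is
\[
A_{\{i,i'\}}\leftarrow A_{\{i,j'\}}\rightarrow A_{\{j,j'\}}.
\]

The part of $A$ indexed by the arrows of $[n]$ has final entry $A_{\{n,n\}}=0$. Its space of lifts to $\cH$ is thus contractible, and its entries carry zero forms. Consequently, the top row of $A$ defines a morphism
\begin{equation}\label{eq:kappa}
\kappa:\widetilde\cR_{N/}\rightarrow\cI(N)
\end{equation}
over $\C$, which on vertices takes the kernel of a span.

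An identity span is a reduction, because $\cT_\xi\simeq\cH_{/N}$ when $U=0$. We can therefore make the following definition.

\begin{Def}
The $\cR_\bullet$-construction $\cR_\bullet(\C,Q)\subset\widetilde\cR_\bullet$ consists of the simplices all of whose edges are reductions.
\end{Def}

\begin{Thm}\label{thm:R}
Let $\C$ be a small stable $\infty$-category and let $Q$ be a reduced presheaf of degree at most two. Then $\cR_\bullet(\C,Q)\to\cS_\bullet(\C)$ is relative $2$-Segal, of degree at most two. Its local model at $N$ is the presheaf $F_N$ of isotropic maps, naturally in $Q$ and $N$.
\end{Thm}

\begin{proof}
Write $\cR=\cR_\bullet(\C,Q)$ and $\cS=\cS_\bullet(\C)$. Reductions are closed under composition by Lemma \ref{lem:compose}, so $\cR$ is $1$-Segal. Final objects are unique, and they exist by Theorem \ref{thm:reduction}. The kernel therefore defines an equivalence
\begin{equation}\label{eq:edges}
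\cR_1\simeq\{(N,\xi)\mid N\in\cH,\ \xi\in\cI(N)\}.
\end{equation}
It follows that $\partial_1:\cR_1\to\cR_0$ has small fibres. Since $F_N(0)\simeq\pt$, it also follows that \eqref{eq:culf} is an equivalence for $n=0$.

Consider the map
\[
\cR_2\rightarrow\cS_2\times_{\cS_{\{0,2\}}}\cR_{\{0,2\}}.
\]
A point of the target is a reduction $\tau:N_0\dashrightarrow N_2$ with a morphism $U\to A_{\{0,2\}}$ in $\C$, or equivalently with a morphism $\xi\to\kappa(\tau)$ in $\cI(N_0)$. Both sides lie over the space of pairs $(N_0,\xi)$. Fix such a pair and let $\sigma:N_0\dashrightarrow N_1$ be its reduction. By \eqref{eq:edges} and the $1$-Segal property, the fibre of $\cR_2$ is the space of reductions out of $N_1$, and the map on fibres is composition with $\sigma$. This is an equivalence by Lemmas \ref{lem:factor} and \ref{lem:compose}. Lemma \ref{lem:low} now shows that $\cR\to\cS$ is CULF.

Finally, \eqref{eq:kappa} restricts to a morphism $\cR_{N/}\to\cI(N)$ of right fibrations over $\C$, which is natural in $Q$ and $N$. It is an equivalence by \eqref{eq:edges} and \ref{F2}. By \eqref{eq:FN}, the presheaf $F_N$ is a limit of presheaves of degree at most two.
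\end{proof}

\subsection{Categories with duality}\label{sec:duality}

We compare Theorem \ref{thm:R} with the known cases. Suppose that $Q=\Omega^\infty\widetilde Q$ for a reduced $2$-excisive functor $\widetilde Q:\C^\op\to\mathsf{Sp}$. Then
\[
\widetilde Q(U\oplus V)\simeq\widetilde Q(U)\oplus\widetilde Q(V)\oplus B(U,V)
\]
for a symmetric bilinear functor $B$ \cite[\S 1.1]{C1}. Let $PU\in\hC$ represent $B(U,-)$. Given a form $N$ and a map $U\to N$, pairing with $U$ defines a map $N\to PU$. For a span $N\leftarrow W\to N'$ whose kernel has source $U$, the composite $W\to N\to PU$ is canonically null, because the form on $W$ is pulled back from $N'$.

\begin{Lem}\label{lem:perp}
The span $N\leftarrow W\to N'$ is a reduction if and only if $W\to N\to PU$ is a fibre sequence.
\end{Lem}

\begin{proof}
The span defines a morphism of representable presheaves $\Map_{U/}(-,W)\to t_\xi$. This is an equivalence if and only if it is so on $U\oplus V$ for all $V\in\C$. Since $Q^0(U\oplus V)\simeq Q(V)\times\Omega^\infty B(U,V)$, equation \eqref{eq:t} identifies $t_\xi(U\oplus V)$ with the fibre of $\Map(V,N)\to\Map(V,PU)$.
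\end{proof}

Thus $W=U^\perp$ and $N'=U^\perp/U$. Suppose now that $P$ is a duality on $\C$, so that $(\C,\widetilde Q)$ is a Poincar\'e $\infty$-category. A form is \emph{nondegenerate} if $N\in\C$ and $N\to PN$ is an equivalence. For a span between nondegenerate forms, the condition of Lemma \ref{lem:perp} is the definition of a cobordism. By algebraic surgery, every isotropic map into a nondegenerate form is the kernel of a cobordism to a nondegenerate form \cite[\S 2.4]{C2}.

Nondegenerate forms are therefore closed under reduction, and are the vertices of a relative $2$-Segal subspace $\cR^\nd_\bullet(\C,Q)$. This is the hermitian $Q$-construction of \cite{C2}. For symmetric forms, $\widetilde Q(U)=B(U,U)^{hC_2}$, its $n$-simplices are the self-dual objects of $\cS_{\mathbf n}(\C)$ (compare \cite{HSV}). It is then the $\cR_\bullet$-construction of \cite{Y}, \cite{G}.

\begin{Cor}\label{cor:exact}
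Let $(\C,\widetilde Q)$ be Poincar\'e. Let $\cE\subset\C$ be a full subcategory which contains $0$ and is closed under extensions and $P$. The simplices of $\cR^\nd_\bullet(\C,Q)$ all of whose entries lie in $\cE$ form a relative $2$-Segal space over $\cS_\bullet(\cE)$.
\end{Cor}

\begin{proof}
Lemma \ref{lem:perp} gives $A_{\{j',i'\}}\simeq PA_{\{i,j\}}$. Every entry of $A$ is thus an iterated extension of $A_{\{n,n'\}}$, the objects $A_{\{i,i+1\}}$ and their duals. Hence $A$ has entries in $\cE$ if and only if it lies over $\cS_n(\cE)$ and its last vertex lies in $\cE$. This holds if and only if it holds for the edges $(i,i+1)$, which gives the $1$-Segal property. For $A$ over $\cS_n(\cE)$ it holds if and only if it holds for the edge $(0,n)$, which gives \eqref{eq:culf}.
\end{proof}

Taking for $\C$ the bounded derived $\infty$-category of an exact category with duality, with its symmetric forms, we recover \cite[Theorem 3.6]{Y} for exact categories.

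\section{Applications of the classification}

\subsection{Degrees one and two}

Let $\mathfrak B$ be the space of symmetric bilinear functors on $\C$. For $B\in\mathfrak B$, the $Q_B$-forms are the $B$-valued quadratic forms. Define
\[
\cR^{\mathsf q}_\bullet(\C)=\colim_{B\in\mathfrak B}\cR_\bullet(\C,Q_B).
\]
Explicitly, a simplex is a pair consisting of $B\in\mathfrak B$ and a simplex of $\cR_\bullet(\C,Q_B)$. The $1$-Segal and CULF conditions can be checked fibrewise over $\mathfrak B$. So $\cR^{\mathsf q}_\bullet(\C)$ is relative $2$-Segal over $\cS_\bullet(\C)$, and it has the same local models as its fibres.

We can now prove the converse of Theorem \ref{thm:R}.

\begin{Thm}\label{thm:converse}
For any small stable $\infty$-category $\C$, the canonical morphism $\cR^{\mathsf q}_\bullet(\C)\to\cU_\bullet$ is an equivalence onto $\cU_\bullet^{\leq2}$. For a relative $2$-Segal space $Y$ over $\cS_\bullet(\C)$, the following statements are equivalent:
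\begin{enumerate}
\item $Y$ has degree at most two.
\item $Y$ is a framing of $\cR^{\mathsf q}_\bullet(\C)$.
\item Each local model of $Y$ is the presheaf of isotropic maps of a $Q$-form, for some $Q$ which satisfies the Reduction Assumption.
\end{enumerate}
When they hold, the space of left fibrations $Y\to\cR^{\mathsf q}_\bullet(\C)$ over $\cS_\bullet(\C)$ is contractible.
\end{Thm}

\begin{proof}
The space $\cR^{\mathsf q}_0(\C)$ consists of the triples $(B,N,q)$ with $B\in\mathfrak B$, $N\in\hC$ and $q:N\to Q_B$ a morphism of presheaves. By Theorems \ref{thm:universal} and \ref{thm:R}, the canonical morphism is given on vertices by
\[
(B,N,q)\mapsto\fib(q:N\to Q_B).
\]
By Theorem \ref{thm:goodwillie} with $n=2$, this is an equivalence onto the space of reduced presheaves of degree at most two. Both $\cR^{\mathsf q}_\bullet(\C)$ and $\cU^{\leq2}_\bullet$ are left fibrations over $\cU_\bullet$, so they are equivalent by \ref{F2}.

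Corollary \ref{cor:closed} now shows that (1) implies (2), and gives the uniqueness. Framings preserve local models, so (2) implies (3). Finally, (3) implies (1) by Theorem \ref{thm:reduction} and equation \eqref{eq:FN}.
\end{proof}

The two families of the introduction are the two extreme cases of Theorem \ref{thm:converse}: $B=0$ and $B$ a duality.

\begin{Cor}\label{cor:extreme}
Let $Y$ be relative $2$-Segal over $\cS_\bullet(\C)$.
\begin{enumerate}
\item $Y$ has degree at most one if and only if it is a framing of the $\infty$-category of ind-objects of $\C$ and morphisms with fibre in $\C$.
\item Let $\mathfrak D\subset\mathfrak B$ be the subspace of dualities. Suppose that $Y$ has degree at most two, and that the triple $(B,N,q)$ of each of its local models has $B\in\mathfrak D$ and $(N,q)$ nondegenerate. Then $Y$ is, in a unique way, a framing of $\colim_{B\in\mathfrak D}\cR^\nd_\bullet(\C,Q_B)$.
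\end{enumerate}
\end{Cor}

\begin{proof}
A local model has degree at most one exactly when $B=0$, and the component of $0$ in $\mathfrak B$ is contractible. In this case $\cH=\hC$, and by Lemma \ref{lem:perp} a span is a reduction exactly when its left leg is an equivalence. Both statements follow by restricting Theorem \ref{thm:converse} to the indicated vertices.
\end{proof}

If $2$ is invertible in $\C$, then quadratic and symmetric forms agree. The spaces $\cR^\nd_\bullet(\C,Q_B)$ in (2) are then exactly the $\cR_\bullet$-constructions of the dualities on $\C$.

\begin{Rem}
In the setting of Section \ref{sec:duality}, equation \eqref{eq:FN} gives $D_2F_N\simeq\Omega Q_B$. By Theorem \ref{thm:goodwillie}(1), a duality on $\C$ can therefore be reconstructed from any one coslice of its $\cR_\bullet$-construction over $\cS_\bullet(\C)$.
\end{Rem}

\begin{Ex}
Let $\C$ be the $\infty$-category of perfect complexes over $\mathbb Q$. A symmetric bilinear functor has the form $B(U,V)=\hom(U\otimes V,\Lambda)$ for a complex $\Lambda$ with an action of $C_2$. The local models of degree at most two are thus complexes with a $\Lambda$-valued symmetric form, that is, derived systems of quadrics. The functor $B$ is a duality when $\Lambda$ is a shift of the trivial or the sign representation. Corollary \ref{cor:extreme}(2) then produces the shifted orthogonal and symplectic $\cR_\bullet$-constructions.
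\end{Ex}

\subsection{Higher degrees}

By Theorem \ref{thm:reduction}, forms of degree $n\geq3$ are not closed under isotropic reduction. Their presheaves of isotropic maps can nevertheless be reduced inside $\cU^{\leq n}_\bullet$. The top layer plays the role of $B$.

\begin{Thm}\label{thm:higher}
Let $n\geq2$ and let $L$ be a symmetric $n$-linear functor on $\C$. The reduced presheaves $F$ of degree at most $n$ with $D_nF\simeq Q_L$ are the vertices of a non-empty relative $2$-Segal space $\cU^L_\bullet$ over $\cS_\bullet(\C)$, and
\[
\cU^{\leq n}_\bullet\simeq\bigsqcup_{[L]}\cU^L_\bullet.
\]
If $\C\neq0$, then a non-zero $L$ exists. For such $L$ every local model of $\cU^L_\bullet$ has degree exactly $n$. In particular, if $n\geq3$, none of them is a local model of an $\cR_\bullet$-construction as in Theorem \ref{thm:R}.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:degree}, this collection of presheaves is closed under reduction, and it contains $Q_L$. Corollary \ref{cor:closed} gives $\cU^L_\bullet$. By Theorem \ref{thm:goodwillie}(1), each vertex of $\cU^{\leq n}_\bullet$ belongs to $\cU^L_\bullet$ for exactly one equivalence class $[L]$. This class is constant along edges, which gives the decomposition. If $L\neq0$, then $D_nF$ is non-trivial, so $F$ does not have degree at most $n-1$.

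To obtain a non-zero $L$, choose $A\neq0$ in $\C$ and put
\[
L(U_1,\dots,U_n)=\hom(U_1,A)\otimes\dots\otimes\hom(U_n,A).
\]
The unit and the multiplication exhibit the non-zero ring spectrum $\hom(A,A)$ as a retract of $L(A,\dots,A)$. The last statement follows from Theorem \ref{thm:R}.
\end{proof}

\end{document}
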